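\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[On the points-lines-planes conjecture]{On the points-lines-planes conjecture in characteristic zero}
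\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be an arrangement of $n\ge3$ hyperplanes, and let $W_p$ be the number of its flats of codimension $p$.
The points-lines-planes conjecture of Mason (1972) predicts that $W_2^2\ge \frac{3(n-1)}{2(n-2)}W_1W_3$, for $\A$ and more generally for any simple matroid.
It was confirmed for graphic matroids by Stonesifer (1975), and for matroids without five collinear points by Seymour (1982).
Purdy (1986) obtained it over the real numbers up to a constant factor.
We prove the conjecture, with the predicted constant, over every field of characteristic zero, and we determine the case of equality.
The proof is governed by the flats of type $A_1^2$, and one step parallels the local-global counting that Abe, Terao and Tran used for the $A_1^2$ restrictions of Weyl arrangements.
\end{abstract}

\maketitle

\tableofcontents

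\section{Introduction}

Let $V=\C^\ell$, and let $\A$ be an arrangement of $n$ distinct linear hyperplanes in $V$.
A \emph{flat} is an intersection of members of $\A$.
We write $L_p(\A)$ for the set of flats of codimension $p$, and $\A_X$ for the set of members of $\A$ containing a flat $X$.

\begin{notation}\label{not:whitney}
Put $W_p=W_p(\A):=|L_p(\A)|$. These are the \emph{Whitney numbers of the second kind} of $\A$.
Dually, $\A$ is a set of $W_1=n$ points in a projective space, which span $W_2$ lines and $W_3$ planes.
\end{notation}

\begin{definition}\label{def:type}
A flat $X\in L_2(\A)$ is \emph{of type $A_1^2$} if $|\A_X|=2$.
For $H\in\A$, let $a_H$ be the number of flats of type $A_1^2$ contained in $H$.
\end{definition}

For a Weyl arrangement this is the terminology of \cite{ATT}. In the dual picture, these flats are the ordinary lines.

Mason \cite{M72} conjectured that the numbers $W_p$ of a simple matroid form a log-concave sequence.
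The strongest version of his conjecture says that
\begin{equation}\label{eq:mason}
W_p^2\ \ge\ \frac{p+1}{p}\cdot\frac{n-p+1}{n-p}\;W_{p-1}W_{p+1}.
\end{equation}
The case $p=1$ is trivial, and the case $p=2$ is the \emph{points-lines-planes conjecture}.
Stonesifer \cite{S75} proved it for graphic matroids, and Seymour \cite{S82} for matroids with at most four points on each line.
For real point sets, Purdy \cite{P86} showed that $W_2^2\ge cW_1W_3$ with an unspecified constant $c>0$, and Lund \cite{L18} determined the order of magnitude of every $W_p$ for real and complex point sets.
The Hodge-theoretic results \cite{AHK18} and \cite{HW17} concern other inequalities: log-concavity of the Whitney numbers of the first kind, and top-heaviness of the $W_p$.
To our knowledge, even the weaker inequality $W_2^2\ge W_1W_3$ has remained open for points in $\mathbb{R}^3$.
It is recalled as a conjecture in the recent paper \cite{MP26}, where a related inequality of Purdy is disproved.

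Our main result settles the conjecture in characteristic zero.

\begin{theorem}\label{thm:main}
Let $\A$ be an arrangement of $n\ge3$ hyperplanes, of any rank, over a field of characteristic zero. Then
$$
W_2^2\ \ge\ \frac32\cdot\frac{n-1}{n-2}\;W_1W_3 .
$$
Equality holds if and only if $W_3=\binom n3$, that is, if and only if any four or fewer of the defining linear forms are linearly independent.
\end{theorem}

In particular, the conjecture holds for every finite set of points in a real or complex projective space.
It also follows that all the inequalities \eqref{eq:mason} hold in characteristic zero up to rank $4$ (Corollary \ref{cor:rank4}).
We do not settle the conjecture for arbitrary matroids; Remark \ref{rem:limits} explains where the characteristic is used.

The method shares a sum-of-squares count with the work of Abe, Terao and Tran \cite[\S3]{ATT}.
To count the hyperplanes of an $A_1^2$ restriction of a Weyl arrangement, they distribute the roots among the flats that cover a given flat.
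On each part they evaluate the sum of squared inner products that expresses the Coxeter number, and they feed the resulting count into a deletion argument.

A similar count is possible without a Weyl group.
If no flat lies in too many hyperplanes, then $\A$ has an inner product satisfying the same sum-of-squares identity, and distributing this identity among the flats bounds $W_2$ from below.
That bound is known \cite{La03,dBP24,dBP26}.
What is new here is its combination with deletion.
Removing a hyperplane $H$ destroys exactly $a_H$ flats of codimension two.
If $a_H$ is large, we apply the bound in every rank-$3$ localization along $H$, and show that the conjecture passes from $\A\setminus\{H\}$ to $\A$.
If every $a_H$ is small, we apply the bound once, in rank $4$, and the conjecture follows directly.

The paper proceeds as follows.
In \S\ref{sec:pre} we collect some facts on flats and construct the inner product.
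In \S\ref{sec:count} we count flats of codimension two, first in the whole arrangement (Proposition \ref{prop:global}) and then away from one hyperplane (Proposition \ref{prop:local}).
In \S\ref{sec:proof} we prove Theorem \ref{thm:main} in two halves, Theorems \ref{thm:half1} and \ref{thm:half2}.

\section{Preliminaries}\label{sec:pre}

\subsection{Flats of an arrangement}
We follow the conventions of \cite{OT92}.
For each $H\in\A$, fix $\alpha_H\in V^*$ with $H=\ker\alpha_H$.
A subset of $\A$ is \emph{independent} if the corresponding forms are linearly independent, and its \emph{rank} is the dimension of their span.

An arrangement in characteristic zero is defined over a finitely generated field, which embeds in $\C$.
The embedding preserves the rank of every subset, and hence the numbers $W_p$.
So from now on all arrangements are complex.

\begin{lemma}\label{lem:partition}
Let $X\in L_p(\A)$. The sets $\A_Y\setminus\A_X$, where $Y\in L_{p+1}(\A)$ and $Y\subset X$, form a partition of $\A\setminus\A_X$.
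In particular, two distinct hyperplanes belong to exactly one $\A_X$ with $X\in L_2(\A)$, and
\begin{equation}\label{eq:pairs}
\sum_{X\in L_2(\A)}|\A_X|\,(|\A_X|-1)=n(n-1).
\end{equation}
\end{lemma}
\begin{proof}
A hyperplane $K\notin\A_X$ belongs to $\A_Y$ exactly when $Y=X\cap K$.
\end{proof}

\begin{theorem}[de Bruijn--Erd\H{o}s]\label{thm:dBE}
If $\rank\A=3$, then $W_2\ge n$.
\end{theorem}
\begin{proof}
See \cite{dBE48}.
\end{proof}

\subsection{Balanced inner products}
For an irreducible root system of rank $d$ with $n$ positive roots and Coxeter number $\mathrm{h}=2n/d$, the normalized positive roots $\mu$ satisfy $\sum_\mu(v,\mu)^2=\frac{\mathrm h}{2}(v,v)$.
The following substitute for this identity is well known; see Barthe \cite{B98} and Forster \cite{F02}. We include a proof.

\begin{lemma}\label{lem:balanced}
Let $v_1,\dots,v_n$ be non-zero vectors in $\C^d$.
Assume that for $1\le p\le d-1$, every subspace of dimension $p$ contains fewer than $pn/d$ of them.
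Then $\C^d$ has a Hermitian inner product such that
$$
\sum_{k=1}^n\frac{|(v,v_k)|^2}{(v_k,v_k)}=\frac nd\,(v,v)\qquad\text{for all }v\in\C^d.
$$
\end{lemma}
\begin{proof}
Start from any inner product. For a traceless Hermitian operator $A$, put
$$
\phi(A):=\sum_k\log\,(e^Av_k,v_k).
$$
Let $A\ne0$ have eigenvalues $\lambda_1\le\dots\le\lambda_d$ and orthonormal eigenvectors $e_1,\dots,e_d$.
Let $p_k$ be the largest index $p$ with $(v_k,e_p)\neq0$.
The function $t\mapsto\phi(tA)$ is convex, being a sum of logarithms of sums of exponentials.
Moreover $\phi(tA)/t\to\sum_k\lambda_{p_k}$ as $t\to\infty$.
By hypothesis, $n_p:=|\{k\mid p_k\le p\}|<pn/d$ for $p<d$. Therefore
$$
\sum_k\lambda_{p_k}=n\lambda_d-\sum_{p<d}n_p(\lambda_{p+1}-\lambda_p)
>n\lambda_d-\frac nd\sum_{p<d}p\,(\lambda_{p+1}-\lambda_p)=\frac nd\sum_{p=1}^d\lambda_p=0.
$$
Thus the set $\{A\mid\phi(A)\le\phi(0)\}$ is closed, star-shaped about $0$, and contains no ray from $0$. Hence it is compact.

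It follows that $\sum_k\log(v_k,v_k)$ attains a minimum among the inner products having the same determinant as the initial one.
Take a minimizer as the initial inner product.
Differentiating $\phi$ at $0$ gives $\sum_k\operatorname{tr}(A\pi_k)=0$ for all traceless Hermitian $A$, where $\pi_k$ is the orthogonal projection onto $\C v_k$.
So $\sum_k\pi_k$ is a scalar operator, and its trace is $n$.
\end{proof}

\section{Counting the flats of codimension two}\label{sec:count}

We first distribute the identity of Lemma \ref{lem:balanced} among the flats of codimension two.

\begin{proposition}\label{prop:global}
Let $d\ge3$ and $\rank\A\ge d$.
Assume that $|\A_X|<pn/d$ for all $X\in L_p(\A)$ with $1\le p\le d-1$. Then
\begin{equation}\label{eq:MY}
\sum_{X\in L_2(\A)}|\A_X|\ \ge\ \Big(1-\frac2d\Big)n^2+n .
\end{equation}
Consequently, $W_2\ge (n+3)^2/12$ if $d=3$, and $W_2\ge(n+2)^2/6$ if $d=4$.
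\end{proposition}
\begin{proof}
Choose a generic linear map $V^*\to\C^d$, so that every independent set of at most $d$ forms $\alpha_H$ stays independent.
Let $v_H$ be the image of $\alpha_H$.
For $p<d$, the hyperplanes whose vectors lie in a given $p$-dimensional subspace form a set of rank at most $p$, so there are fewer than $pn/d$ of them.
Take the inner product of Lemma \ref{lem:balanced}, and rescale the $v_H$ to unit vectors.

Write $r_X:=|\A_X|$. For $X\in L_2(\A)$, the Gram matrix of $(v_H)_{H\in\A_X}$ has rank $2$ and trace $r_X$.
So the sum of the squares of its eigenvalues is at least $r_X^2/2$. By Lemma \ref{lem:partition},
$$
\frac{n^2}{d}=\sum_{H,K\in\A}|(v_H,v_K)|^2
=n+\sum_{X\in L_2(\A)}\Big(\sum_{H,K\in\A_X}|(v_H,v_K)|^2-r_X\Big)
\ge n+\sum_{X\in L_2(\A)}\Big(\frac{r_X^2}{2}-r_X\Big).
$$
Put $s:=\sum_X r_X$. By \eqref{eq:pairs} we have $\sum_X r_X^2=n^2-n+s$, and \eqref{eq:MY} follows.

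Finally, the Cauchy--Schwarz inequality gives $W_2\ge s^2/(n^2-n+s)$.
The right-hand side increases with $s$. Substituting \eqref{eq:MY} gives
$$
W_2\ge\frac{((d-2)n+d)^2}{2d(d-1)}. \qedhere
$$
\end{proof}

\begin{remark}\label{rem:credit}
Proposition \ref{prop:global} is not new.
Inequality \eqref{eq:MY} is due to Langer \cite{La03} for $d=3$, and to de Borbon and Panov \cite{dBP24} in general.
The proof by balanced inner products is that of \cite{dBP26}, and it is close to the matrix scaling argument of \cite{DSW14}.
The bound $(n+3)^2/12$ appears in \cite{dZ18}.
\end{remark}

The next estimate has no hypothesis on the sizes of the flats, so it can be applied to localizations over which we have no control.

\begin{proposition}\label{prop:local}
Let $\B$ be an arrangement and $H\in\B$. Assume that both $\B$ and $\B':=\B\setminus\{H\}$ have rank $3$. Put
$$
i:=|\{K\in\B'\mid |\B_{H\cap K}|=2\}|,\qquad j:=|\B'|-i,\qquad
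b:=|\{X\in L_2(\B)\mid X\not\subset H\}|.
$$
Then
$$
b\ge\frac{ij}{3}\qquad\text{and}\qquad b\ge\frac{ij}{2}-\frac12\binom i2 .
$$
\end{proposition}
\begin{proof}
Put $v:=|\B'|=i+j$.
The set $L_2(\B')$ consists of the $b$ flats not contained in $H$, together with the set
$$
\mathcal{E}:=\{X\in L_2(\B')\mid X\subset H\}.
$$
The sets $\B'_X$ with $X\in\mathcal E$ partition the hyperplanes counted by $j$, and each has at least two elements.
In particular $b\ge W_2(\B')-j/2$.

\smallskip
\noindent\emph{Case 1: $|\B'_X|<2v/3$ for all $X\in L_2(\B')$.}
Then $v>3$, and Proposition \ref{prop:global} applies to $\B'$ with $d=3$. Hence
$$
12b\ge(v+3)^2-6j=(i+j)^2+6i+9.
$$
This gives $12b\ge4ij$, and also
$$
12b-6ij+3i(i-1)\ge(2i-j)^2+3i+9>0.
$$

\smallskip
\noindent\emph{Case 2: $|\B'_{X_0}|\ge2v/3$ for some $X_0\in L_2(\B')$.}
We prove the stronger bound $2b\ge ij$.
Put $\cC:=\B'_{X_0}$, $\D:=\B'\setminus\cC$, $m:=|\cC|$ and $k:=|\D|$. Then $k\ge1$ and $v\ge3k$.

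Call a flat \emph{mixed} if it has the form $K\cap K'$ with $K\in\cC$ and $K'\in\D$.
A mixed flat $X$ lies in exactly one member of $\cC$, and in $k_X\ge1$ members of $\D$.
We have $\sum_X k_X=mk$ and $\sum_X\binom{k_X}2\le\binom k2$.
Since $1\ge k_X-\binom{k_X}{2}$, there are at least $mk-\binom k2$ mixed flats.

Suppose that $X_0\subset H$.
Then $H\cap K=X_0$ for all $K\in\cC$, so no mixed flat is contained in $H$.
Hence $2b\ge 2mk-k(k-1)\ge mk$.
No member of $\cC$ is counted by $i$, so $i\le k\le v/2$. Thus $ij=i(v-i)\le km\le 2b$.

Suppose that $X_0\not\subset H$.
Each $X\in\mathcal E$ lies in at most one member of $\cC$, and hence in at least one member of $\D$.
Therefore $|\mathcal E|\le k$ and $j\le2k$.
Counting $X_0$ and the mixed flats outside $\mathcal E$, we obtain
$$
2b\ge2+2mk-k(k-1)-2k=2kv-3k^2-k+2.
$$
Using $ij=j(v-j)$, $j\le 2k$ and $v\ge3k$, we conclude that
\begin{align*}
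2b-ij&\ge(2k-j)v+j^2-3k^2-k+2\\
&\ge 3k(2k-j)+j^2-3k^2-k+2=\Big(j-\frac{3k}{2}\Big)^2+\frac{3k^2}{4}-k+2>0. \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $n\ge3$, put
$$
F_n(t):=\frac{2(n-2)}{3n(n-1)}\,t^2=\binom n3\left(t\Big/\binom n2\right)^{2}.
$$
The inequality of Theorem \ref{thm:main} reads $W_3\le F_n(W_2)$.
We deduce it from two statements, according to whether or not some hyperplane contains many flats of type $A_1^2$.

\begin{theorem}\label{thm:half1}
Assume that $n\ge4$ and $W_2<\binom n2$.
Let $H\in\A$ satisfy $3n\,a_H\ge2W_2$, and put $\A':=\A\setminus\{H\}$. Then
$$
F_n(W_2(\A))-W_3(\A)\ >\ F_{n-1}(W_2(\A'))-W_3(\A').
$$
\end{theorem}

\begin{theorem}\label{thm:half2}
Assume that $\rank\A\ge4$, and that $3n\,a_H<2W_2$ for all $H\in\A$. Then $W_3<F_n(W_2)$.
\end{theorem}

The deduction is short, so we give it before proving the two halves.

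\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n$.
If $W_2=\binom n2$, then $F_n(W_2)=\binom n3$ and the theorem is clear.
So assume that $W_2<\binom n2$.
Then some triple is dependent, so $W_3<\binom n3$, and we must prove that $W_3<F_n(W_2)$.

If $\rank\A=2$, then $W_3=0$. This covers the case $n=3$, so let $n\ge4$.
If $\rank\A=3$, then Theorem \ref{thm:dBE} gives
$$
F_n(W_2)\ge\frac{2n(n-2)}{3(n-1)}>1=W_3.
$$
If $\rank\A\ge4$, then either Theorem \ref{thm:half2} applies, or Theorem \ref{thm:half1} applies to some $H$.
In the latter case, the induction hypothesis for $\A'$ finishes the proof.
\end{proof}

\subsection{First half: deleting a hyperplane with many $A_1^2$ flats}\label{subsec:half1}

\begin{notation}\label{not:deletion}
Fix $H\in\A$ and put $\A':=\A\setminus\{H\}$.
Let $\N$ be the set of $K\in\A'$ for which $H\cap K$ is of type $A_1^2$, and let $\cZ:=\A'\setminus\N$. Write
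$$
a:=|\N|=a_H,\qquad z:=|\cZ|=n-1-a,\qquad B:=\binom a2,
$$
$$
w:=W_2(\A'),\qquad c:=W_3(\A)-W_3(\A').
$$
\end{notation}

A flat in $L_2(\A)$ fails to be a flat of $\A'$ exactly when it is of type $A_1^2$ and contained in $H$. Thus $W_2(\A)=w+a$.
We now bound the number $c$ of flats lost in codimension three.

\begin{proposition}\label{prop:three-bounds}
We have
$$
c\le w-\frac{az}{3},\qquad c\le\frac{2w+B-az}{3},\qquad c\le B.
$$
\end{proposition}
\begin{proof}
Let $Y$ range over the flats in $L_3(\A)$ contained in $H$. Put
$$
i_Y:=|\A_Y\cap\N|,\qquad j_Y:=|\A_Y\cap\cZ|,\qquad
b_Y:=|\{X\in L_2(\A)\mid Y\subset X\not\subset H\}|.
$$
For $K\in\N$, the only hyperplanes containing $H\cap K$ are $H$ and $K$.
By Lemma \ref{lem:partition}, each other member of $\A'$ therefore lies together with $K$ in exactly one $\A_Y$.
Also, a flat $X\in L_2(\A)$ not contained in $H$ is counted by $b_Y$ only for $Y=X\cap H$, and there are at most $W_2(\A)-a=w$ such flats. Hence
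\begin{equation}\label{eq:sums}
\sum_Y\binom{i_Y}{2}=B,\qquad\sum_Yi_Yj_Y=az,\qquad\sum_Yb_Y\le w.
\end{equation}

Call $Y$ \emph{split} if $\A_Y\setminus\{H\}$ has rank $2$.
The split flats are exactly the members of $L_3(\A)\setminus L_3(\A')$, so there are $c$ of them.
Let $Y$ be split. If some $K\in\A_Y$ belonged to $\cZ$, then $H\cap K$ would lie in a third hyperplane $K'\in\A_Y$.
Then $\alpha_H$ would be in the span of $\alpha_K$ and $\alpha_{K'}$, which is impossible.
So $j_Y=0$, $i_Y\ge2$ and $b_Y=1$.

Write $\sum'$ for the sum over the non-split $Y$. Then \eqref{eq:sums} gives
$$
{\sum}'\binom{i_Y}{2}\le B-c,\qquad{\sum}'\,i_Yj_Y=az,\qquad{\sum}'\,b_Y\le w-c.
$$
The first relation shows that $c\le B$.
For non-split $Y$, Proposition \ref{prop:local} applies to $\B=\A_Y$, with $(i,j,b)=(i_Y,j_Y,b_Y)$.
Summing its two inequalities over $Y$ gives
$$
w-c\ge\frac{az}{3}\qquad\text{and}\qquad w-c\ge\frac{az}{2}-\frac{B-c}{2}.
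$$
These are the remaining two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half1}]
Put $D(t):=F_n(t+a)-F_{n-1}(t)$. We must show that $c<D(w)$. Expanding gives
\begin{equation}\label{eq:D}
D(t)=\frac{at}{n-1}+\frac{\big((n-2)a-2t\big)\big(2(n-2)a+(n-4)t\big)}{3n(n-1)(n-2)}.
\end{equation}
Since $n\ge4$, the function $D$ is concave. Define
$$
t_1:=B,\qquad t_2:=B+\frac{az}{2}=\frac{(n-2)a}{2},\qquad t_3:=\frac{(3n-2)a}{2}.
$$
The hypothesis $3na\ge2(w+a)$ says that $w\le t_3$, and it implies that $a\ge1$.
By Proposition \ref{prop:three-bounds}, $c\le\Lambda(w)$, where $\Lambda$ is the continuous piecewise linear function
$$
\Lambda(t):=
\begin{cases}
t-az/3 & \text{if } 0\le t\le t_1,\\
(2t+B-az)/3 & \text{if } t_1\le t\le t_2,\\
B & \text{if } t_2\le t\le t_3.
\end{cases}
$$
We compare $D$ and $\Lambda$ at the four points $0,t_1,t_2,t_3$.

\smallskip
\noindent\emph{At $0$.} We have $D(0)=F_n(a)>0\ge\Lambda(0)$.

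\smallskip
\noindent\emph{At $t_1$.}
Here $(n-2)a-2B=az$. Since $a-1\le n-2$, we also have $2(n-2)a+(n-4)B\ge nB$. So \eqref{eq:D} gives
$$
B-D(B)\le\frac{zB}{n-1}-\frac{azB}{3(n-1)(n-2)}
=\frac{az}{6(n-1)}\,(a-1)\Big(3-\frac{a}{n-2}\Big).
$$
With $\sigma:=(a-1)/(n-2)\in[0,1]$, the product of the last two factors is at most $(n-2)\,\sigma(3-\sigma)\le2(n-2)$. Therefore
$$
D(t_1)-\Lambda(t_1)\ge\frac{az}{3}-\frac{az\,(n-2)}{3(n-1)}=\frac{az}{3(n-1)}.
$$

\smallskip
\noindent\emph{At $t_2$.} The second term of \eqref{eq:D} vanishes, so
$$
D(t_2)-\Lambda(t_2)=\frac{(n-2)a^2}{2(n-1)}-\frac{a(a-1)}{2}=\frac{az}{2(n-1)}.
$$

\smallskip
\noindent\emph{At $t_3$.} Substituting in \eqref{eq:D} gives
$$
D(t_3)=\frac{3n^2-4n+12}{6(n-1)(n-2)}\,a^2>\frac{a^2}{2}>\Lambda(t_3).
$$

\smallskip
The function $D-\Lambda$ is concave on each of the three intervals.
If $z>0$, it is positive at all four points, and hence on $[0,t_3]$.
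If $z=0$, it is positive at $0$ and non-negative at $t_1$, and hence positive on $[0,t_1)$.
In this case $a=n-1$, and $W_2(\A)<\binom n2$ gives $w<\binom{n-1}{2}=t_1$.
In both cases $c\le\Lambda(w)<D(w)$.
\end{proof}

\subsection{Second half: arrangements with few $A_1^2$ flats}\label{subsec:half2}

We need two lemmas. The first says that a scarcity of $A_1^2$ flats forces the hypothesis of Proposition \ref{prop:global}.

\begin{lemma}\label{lem:stable}
Assume that $\rank\A\ge4$, and that $a_H<(n-1)/3$ for all $H\in\A$.
Then $|\A_X|<pn/4$ for all $X\in L_p(\A)$ with $1\le p\le3$.
\end{lemma}
\begin{proof}
Let $X\in L_p(\A)$ with $p\in\{2,3\}$. Put $m:=|\A_X|$, and choose $K\in\A\setminus\A_X$.
A flat $K\cap H$ with $H\in\A_X$ lies in only one member of $\A_X$, since otherwise $K$ would contain $X$.
So these $m$ flats are distinct.
If one of them is not of type $A_1^2$, then it lies in a member of $\A_{X\cap K}\setminus(\A_X\cup\{K\})$, and different flats give different members.
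Hence
\begin{equation}\label{eq:aK}
\frac{n-1}{3}>a_K\ge2m+1-|\A_{X\cap K}|.
\end{equation}
For $p=3$, we use $|\A_{X\cap K}|\le n$ and get $m<2(n-1)/3<3n/4$.
For $p=2$, we apply the bound just proved to $X\cap K\in L_3(\A)$, and \eqref{eq:aK} gives $2m<n-2$.
Since $m\ge2$, this also shows that $n>4$, which is the assertion for $p=1$.
\end{proof}

For a triple $T\subseteq\A$, let $e(T)\in\{0,1,2,3\}$ be the number of pairs in $T$ whose intersection is of type $A_1^2$.
For $Y\in L_3(\A)$, let $\beta(Y)$ be the number of independent triples in $\A_Y$.

\begin{lemma}\label{lem:bases}
Let $T$ be an independent triple with intersection $Y$, and put $e:=e(T)$. Then
$$
\frac1{\beta(Y)}\le\frac{1+e}{16}+\frac14\binom e2 .
$$
\end{lemma}
\begin{proof}
Let $x_1,x_2,x_3$ be the defining forms of $T$, and call the three planes $\langle x_s,x_t\rangle\subseteq V^*$ the \emph{sides}.
For each of the $3-e$ pairs that are not of type $A_1^2$, choose the form of a third hyperplane on the corresponding side.
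This gives $6-e$ members of $\A_Y$.

Consider a dependent triple among these forms.
If two of its members lie on a common side, then it consists of the three forms on that side.
Otherwise it consists of three added forms, which requires $e=0$.
Hence for $e=0,1,2,3$, the number $\beta(Y)$ is at least
$$
20-4=16,\qquad10-2=8,\qquad4-1=3,\qquad1,
$$
respectively. The right-hand side of the lemma takes the values $\frac1{16},\frac18,\frac7{16},1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half2}]
Put $\rho:=W_2/\binom n2\le1$, so that $F_n(W_2)=\rho^2\binom n3$.
The hypothesis says that
$$
a_H<\frac{\rho}{3}(n-1)\qquad\text{for all }H\in\A.
$$
By Lemma \ref{lem:stable}, Proposition \ref{prop:global} applies with $d=4$.
So $W_2\ge(n+2)^2/6$, and hence $\rho>1/3$.

Summing over all triples $T\subseteq\A$, we have
$$
\sum_Te(T)=\frac{n-2}{2}\sum_{H\in\A}a_H\le\rho\binom n3,
$$
and
$$
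\sum_T\binom{e(T)}{2}=\sum_{H\in\A}\binom{a_H}{2}\le n\,\frac{\rho^2}{9}\binom{n-1}{2}=\frac{\rho^2}{3}\binom n3 .
$$
In the second line we used $a_H-1\le\frac{\rho}{3}(n-2)$, which holds because $\rho/3\le1$.

Now $W_3$ is the sum of $1/\beta(Y)$ over the independent triples $T$, where $Y$ is the intersection of $T$.
So Lemma \ref{lem:bases} gives
$$
W_3\le\Big(\frac{1+\rho}{16}+\frac{\rho^2}{12}\Big)\binom n3 .
$$
Since $12\rho^2-\rho-1=(3\rho-1)(4\rho+1)>0$, we have $(1+\rho)/16<3\rho^2/4$.
Therefore $W_3<\frac56\rho^2\binom n3<F_n(W_2)$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. We end with a consequence, and with a comment on the scope of the method.

\begin{corollary}\label{cor:rank4}
Let $\A$ be an arrangement of rank at most $4$ over a field of characteristic zero.
Then \eqref{eq:mason} holds for all $p$ with $1\le p<\rank\A$.
\end{corollary}
\begin{proof}
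The case $p=1$ is the bound $W_2\le\binom n2$, and the case $p=2$ is Theorem \ref{thm:main}.
Let $p=3$ and $\rank\A=4$, so that $W_4=1$.
Every $X\in L_2(\A)$ contains two distinct members of $L_3(\A)$ and is their sum. Hence $2W_2\le W_3^2$.
This suffices for $n\ge5$, since then $\frac43\cdot\frac{n-2}{n-3}\le2$.
For $n=4$ we have $W_2=6$ and $W_3=4$, and \eqref{eq:mason} is an equality.
\end{proof}

\begin{remark}\label{rem:limits}
The ground field enters the proof only through the two bounds on $W_2$ in Proposition \ref{prop:global}, applied to subarrangements.
These bounds fail in positive characteristic.
For example, the $15$ hyperplanes of $\mathbb{F}_2^4$ satisfy the hypothesis with $d=4$, but $W_2=35<17^2/6$.
This arrangement satisfies the conjecture, so the example limits only the method.
Extending Theorem \ref{thm:main} to all matroids would require a replacement for Proposition \ref{prop:global}.
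\end{remark}

\begin{thebibliography}{DSW14}

\bibitem[ATT]{ATT}
T.~Abe, H.~Terao and T.~N.~Tran, \emph{On $A_1^2$ restrictions of Weyl arrangements}, arXiv preprint (2019).

\bibitem[AHK18]{AHK18}
K.~Adiprasito, J.~Huh and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), 381--452.

\bibitem[B98]{B98}
F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem[dBP24]{dBP24}
M.~de Borbon and D.~Panov, \emph{A Miyaoka--Yau inequality for hyperplane arrangements in $\mathbb{CP}^n$}, arXiv:2411.09573.

\bibitem[dBP26]{dBP26}
M.~de Borbon and D.~Panov, \emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, arXiv:2601.15430.

\bibitem[dBE48]{dBE48}
N.~G.~de Bruijn and P.~Erd\H{o}s, \emph{On a combinatorial problem}, Indag. Math. \textbf{10} (1948), 421--423.

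\bibitem[DSW14]{DSW14}
Z.~Dvir, S.~Saraf and A.~Wigderson, \emph{Improved rank bounds for design matrices and a new proof of Kelly's theorem}, Forum Math. Sigma \textbf{2} (2014), e4.

\bibitem[F02]{F02}
J.~Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem[HW17]{HW17}
J.~Huh and B.~Wang, \emph{Enumeration of points, lines, planes, etc.}, Acta Math. \textbf{218} (2017), 297--317.

\bibitem[La03]{La03}
A.~Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. (3) \textbf{86} (2003), 358--396.

\bibitem[Lu18]{L18}
B.~Lund, \emph{Essential dimension and the flats spanned by a point set}, Combinatorica \textbf{38} (2018), 1149--1174.

\bibitem[M72]{M72}
J.~H.~Mason, \emph{Matroids: unimodal conjectures and Motzkin's theorem}, in: Combinatorics (Oxford, 1972), Inst. Math. Appl., 1972, 207--220.

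\bibitem[MP26]{MP26}
M.~Micha{\l}ek and P.~Pokora, \emph{A counterexample to Purdy's inequality for hyperplane arrangements in projective three-space}, arXiv:2607.08463.

\bibitem[OT92]{OT92}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. \textbf{300}, Springer, 1992.

\bibitem[P86]{P86}
G.~Purdy, \emph{Two results about points, lines and planes}, Discrete Math. \textbf{60} (1986), 215--218.

\bibitem[Se82]{S82}
P.~D.~Seymour, \emph{On the points-lines-planes conjecture}, J. Combin. Theory Ser. B \textbf{33} (1982), 17--26.

\bibitem[St75]{S75}
J.~R.~Stonesifer, \emph{Logarithmic concavity for edge lattices of graphs}, J. Combin. Theory Ser. A \textbf{18} (1975), 36--46.

\bibitem[dZ18]{dZ18}
F.~de Zeeuw, \emph{Spanned lines and Langer's inequality}, arXiv:1802.08015.

\end{thebibliography}

\end{document}
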